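# Distance evolutions in preferential attachment graphs with arbitrary edge weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sample two vertices at time $t$ from a preferential attachment graph with power-law exponent $\tau\in(2,3)$ and i.i.d. edge weights, and follow their distance at all times $t'\ge t$. Jorritsma and Komjáthy proved that it stays in a tight strip around an explicit function, under a condition on the weights that they believed to be technical. We show that this conclusion can fail without the condition, and we find the correct centring for every weight distribution. The missing term is the entropy of the increments of the quantile function. For large $t'/t$ we determine the distance up to $o(1)$, away from explicit jump times. For fixed $t'/t$ we obtain a limit law in the fixed-outdegree model. In that model we also show that for $\tau>3$ the graph distance does not evolve to first order.

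## 1. Introduction

A communication network keeps growing long after two given routers have joined it, and every newcomer may open a shortcut between them. Jorritsma and Komjáthy [10] studied this effect in preferential attachment models (PAMs). Their description of the distance between two fixed vertices has a bounded error, and for weighted distances it requires a condition on the weights. Two questions remain:

- Is the condition necessary, and what is the distance when it fails?
- What does the bounded error consist of?

In a PAM the vertices $1,2,\dots$ arrive in order and attach to older vertices with probabilities that are affine in the degrees. Write $\mathrm{PA}_t$ for the graph at time $t$. Unless stated otherwise its power-law exponent $\tau$ lies in $(2,3)$, and we put
$$\gamma=\frac1{\tau-1},\qquad \theta=\frac1{\tau-2}=\frac{\gamma}{1-\gamma}.$$
Let $u_t,v_t$ be independent uniform vertices of $\mathrm{PA}_t$. By [10], their graph distance $d_G^{(t')}(u_t,v_t)$ in $\mathrm{PA}_{t'}$ stays, for all $t'\ge t$, in a tight strip around $2K_{t,t'}$, where
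$$K_{t,t'}=2\Big\lfloor\frac{\log\log t-\log(\log(t'/t)\vee1)}{\log\theta}\Big\rfloor\vee1. \tag{1.1}$$

We can replace the strip by an exact value. Put $x_{t,t'}=\log(t'/t)/\log t'$ and
$$x_{2j}=(\tau-2)^j,\qquad x_{2j+1}=\tfrac{\tau-1}2(\tau-2)^j,\qquad D(x)=\min\{2\ell:\ \ell\ge1,\ x\ge x_\ell\}. \tag{1.2}$$

**Theorem 1.1 (Exact graph distance).** *For every $\varepsilon\in(0,1)$ there is $A$ such that, for all large $t$, with probability at least $1-\varepsilon$,*
$$D\big((1+\varepsilon)x_{t,t'}\big)\le d_G^{(t')}(u_t,v_t)\le D\big((1-\varepsilon)x_{t,t'}\big)\qquad\text{for all }t'\ge At.$$

So the distance is even outside short transition windows. For instance, it reaches four at time $t^{1/(3-\tau)+o(1)}$ and two at time $t^{2/(3-\tau)+o(1)}$.

Our main result, Theorem 2.3, concerns the weighted distance when the edges carry i.i.d. copies of a random variable $L\ge0$. It gives a tight strip for every $L$. The centre of the strip is the function $2Q_{t,t'}$ of [10] plus an entropy term, and the strip of [10] is valid if and only if this entropy is finite.

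### 1.1. Related literature

**1.1.1. Distances at a single time.** The asymptotics $4\log\log t/\log\theta$ of the typical graph distance are due to Dommers, van der Hofstad and Hooghiemstra [5] and to Dereich, Mönch and Mörters [3]. Jorritsma and Komjáthy [9] found the first order of the weighted distance for all $L$. They proved tightness under a condition $\boldsymbol I_2(L)<\infty$, and wrote that they believed this condition to be only technical. Corollary 2.4 shows that it can be weakened but not dropped. For the configuration model, weighted distances are treated in [1], and a limit law along subsequences for the graph distance is proved in [7]. Theorem 2.7 is a counterpart of that law for PAMs. For $\tau>3$, the typical distance was determined by van der Hofstad and Zhu [8].

**1.1.2. Evolving distances and open problems.** The closest earlier result is [10, Theorem 2.5]. It gives tightness around $2Q_{t,t'}$, uniformly in $t'$, when $\boldsymbol I_2(L)<\infty$. Otherwise its upper bound loses a factor $1+\varepsilon$. For $\tau>3$, the authors of [10] expected the distance to drop by a constant factor when $t'/t$ is polynomial in $t$. Theorem 2.8 shows that this does not happen in the fixed-outdegree model.

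We do not treat $\tau=3$ or the interior of the transition windows. Our limit law covers one value of $t'/t$ at a time, in the fixed-outdegree model, and it excludes countably many phases.

### 1.2. Methodology

The lower bound is a truncated first-moment argument in the tradition of [3]. Instead of fixing thresholds in advance, we attach to each path a *potential* that depends on its own vertices and edge weights. One Markov inequality shows that along every path the potential grows by at most a factor $\theta$ per two edges, and that using unusually light edges reduces it. What remains is a deterministic control problem.

The solution of that problem explains the entropy. Suppose that restricting to edges in the lowest $\exp(-\theta^j)$-quantile saves $\Delta_j$ per edge. At potential $\theta^k$, this restriction wastes a fraction of order $\theta^{j-k}$ of a double step. It is therefore best to wait until $k\approx j+\log_\theta(1/\Delta_j)$, and the wait costs $\Delta_j\log_\theta(1/\Delta_j)$.

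The upper bound carries out this strategy with the two-edge connectors of [5, 9]. As in [10], both bounds are proved along a sparse sequence of times and extended by monotonicity.

**Organisation.** Section 2 states the results. Sections 3 and 4 prove the lower and upper bounds, Section 5 proves the limit law, and Section 6 treats $\tau>3$. The appendix contains two estimates on the models.

**Notation.** We write $[n]=\{1,\dots,n\}$, $\log^+=\log\vee\,0$ and $\iota(z)=\lfloor\log_\theta(z\vee1)\rfloor$, and we abbreviate $u=u_t$, $v=v_t$. Constants $c,C>0$ may change from line to line. The symbol $o_z(1)$ denotes an error bounded, uniformly in the other variables, by a bounded function of $z$ that tends to $0$ as $z\to\infty$.

## 2. Model definition and general results

We use the two models of [10]. Both start from a single vertex. The *strength* $w_x$ of a vertex $x$ is its indegree plus a constant $r$, and $w_x(n)$ is its value in $\mathrm{PA}_n$.

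**Definition 2.1 (Fixed outdegree, FPA).** Fix $m\ge2$ and $\delta>-m$, and let $r=m+\delta$ and $\tau=3+\delta/m$. Each vertex $y\ge2$ sends $m$ edges, one after another, into $[y-1]$. Each edge chooses its endpoint with probability proportional to the current strength.

**Definition 2.2 (Variable outdegree, VPA).** Fix $\gamma\in(1/2,1)$ and $\beta\in(0,1]$, and let $r=\beta/\gamma$ and $\tau=1+1/\gamma$. Vertex $y$ connects to each $x<y$ independently with probability $\gamma w_x(y-1)/y$.

We exclude $m=1$, where the graph is a tree. In VPA a typical vertex is isolated with positive probability, so at time $t$ one must restrict to the event $\mathcal C_t$ that $u$ and $v$ are connected in $\mathrm{PA}_t$. In FPA this event always holds.

Edges carry i.i.d. copies of $L$, and $d_L^{(t')}$ is the least total weight of a path in $\mathrm{PA}_{t'}$. Let $F^{-1}$ be the quantile function of $L$ and $b$ the infimum of its support. The centring of [10] is twice
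$$Q_{t,t'}=\sum_{k=K_{t,t}-K_{t,t'}+1}^{K_{t,t}}F^{-1}\big(\exp(-\theta^{k/2})\big).$$
For $j\ge0$ let
$$h_j=F^{-1}\big(\exp(-\theta^j)\big)-b,\qquad \Delta_j=h_j-h_{j+1},$$
so that $h_j\downarrow0$. With the convention $0\log(1/0)=0$, define
$$H(z,Z)=\sum_{\iota(z)\le j<\iota(Z)}\Delta_j\log^+_\theta\frac1{\Delta_j},\qquad R(z,Z)=H(z,Z)+\sum_{\iota(z)\le j<\iota(Z)}h_j. \tag{2.1}$$
Write $H_{t,t'}$ and $R_{t,t'}$ for their values at $z=\log(t'/t)$ and $Z=\log t$.

**Theorem 2.3 (Main result).** *Consider FPA or VPA with $\tau\in(2,3)$, and let $L$ be any non-negative random variable. Then*
$$\Big(\mathbf 1_{\mathcal C_t}\,\sup_{t'\ge t}\big|d_L^{(t')}(u_t,v_t)-2Q_{t,t'}-4H_{t,t'}\big|\Big)_{t\ge3}$$
*is tight.*

Since $0\le H_{t,t'}\le H_{t,t}$, the following is immediate.

**Corollary 2.4 (Sharp criterion).** *If $\sum_j\Delta_j\log^+(1/\Delta_j)<\infty$, then Theorem 2.3 holds without the term $4H_{t,t'}$. Otherwise $d_L^{(t)}(u_t,v_t)-2Q_{t,t}\to\infty$ in probability.*

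**Remark 2.5 (Comparison with $\boldsymbol I_2$).** The condition $\boldsymbol I_2(L)<\infty$ of [9, 10] is equivalent to $\sum_{j\ge1}h_j/j<\infty$, that is, to $\sum_j\Delta_j\log(j+1)<\infty$. Since $\Delta\log^+(1/\Delta)\le2\Delta\log(j+1)+(j+1)^{-2}$,
$$H(1,\theta^J)\le C+C\sum_{1\le j<J}h_j/j. \tag{2.2}$$
Hence $\boldsymbol I_2(L)<\infty$ implies finite entropy, and $H_{t,t}=o(\log\log\log t)$ for every $L$. The converse implication fails: take $\Delta_j=2^{-l}$ for $j=2^{2^l}$ and $\Delta_j=0$ otherwise.

Infinite entropy occurs in the example of [9, 10] with distribution function $\exp(-\exp(\exp(x^{-\chi})))$ near $0$ and $\chi\ge1$. There $\Delta_j\sim\chi^{-1}j^{-1}(\log j)^{-1-1/\chi}$, so
$$H_{t,t}\sim\frac{(\log\log\log t)^{1-1/\chi}}{(\chi-1)\log\theta}\quad(\chi>1),\qquad H_{t,t}\sim\frac{\log\log\log\log t}{\log\theta}\quad(\chi=1).$$

The next theorem identifies the bounded error for large $t'/t$. The case $L\equiv1$ is Theorem 1.1.

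**Theorem 2.6 (Vanishing error).** *In the setting of Theorem 2.3, for every $\varepsilon\in(0,1)$ there is $A$ such that, for all large $t$, with probability at least $1-\varepsilon$, for all $t'\ge At$,*
$$bD\big((1+\varepsilon)x_{t,t'}\big)-\varepsilon\ \le\ d_L^{(t')}(u_t,v_t)-4R_{t,t'}\ \le\ bD\big((1-\varepsilon)x_{t,t'}\big)+\varepsilon.$$

For bounded $t'/t$ the neighbourhoods of $u$ and $v$ matter. For $z,z',N>0$ let
$$D_N(z,z')=2+2\min\big\{\ell\ge0:\ \theta^{\ell_1}z+\theta^{\ell_2}z'\ge N\text{ for all integers }\ell_1,\ell_2\ge0\text{ with }\ell_1+\ell_2=\ell\big\}. \tag{2.3}$$
For large $N$, replacing $N$ by $\theta N$ increases $D_N(z,z')$ by four. Hence $D_{\theta^{K+\varphi}}(z,z')-4K$ is eventually constant in the integer $K$. Call this constant $D^\varphi(z,z')$.

Fix $A\ge1$. Take two independent Pólya point trees (the local limit of FPA [2, 6]) whose roots $o,o'$ have ages conditioned to be at most $1/A$, and equip them with i.i.d. edge weights. For vertices $y,y'$ of the respective trees put $z_y=\log\deg(y)$ and
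$$G_\varphi(y,y')=d_L(o,y)+d_L(o',y')+bD^\varphi(z_y,z_{y'})-2R(1,z_y)-2R(1,z_{y'}),$$
$$Y_\varphi=\lim_{z_0\to\infty}\ \inf\{G_\varphi(y,y'):\ z_y,z_{y'}\ge z_0\}.$$

**Theorem 2.7 (Limit law).** *Consider FPA with $\tau\in(2,3)$, and assume $\sum_j(b+h_j)=\infty$. For all but countably many $\varphi\in[0,1]$, the variable $Y_\varphi$ is almost surely finite and*
$$d_L^{(\lfloor At\rfloor)}(u_t,v_t)-4b\,\iota(\log t)-4R_{t,t}\ \xrightarrow{\ d\ }\ Y_\varphi$$
*whenever $t\to\infty$ with $\log_\theta\log t-\iota(\log t)\to\varphi$. If $b=0$, the convergence holds along all $t$, and the limit is a sum of two i.i.d. variables.*

The assumption covers the graph distance. When it fails the weights are explosive, and for $A=1$ the limit is given in [9].

**Theorem 2.8 (Finite variance).** *Consider FPA with $\delta>0$, and let $\nu=\frac2\delta\big(mr+\sqrt{m(m-1)r(r+1)}\big)$. Then, in probability,*
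$$\sup_{t'\ge t}\Big|\frac{d_G^{(t')}(u_t,v_t)}{\log_\nu t}-1\Big|\to0.$$

## 3. Proof of the lower bound

### 3.1. Set-up

Fix $n\ge t$ and write $N=\log n$ and $\lambda=\log(n/t)$. The *height* of $x\in[n]$ is $\lambda_x=\log(n/x)$. We realise the weights as $L_e=F^{-1}(e^{-a_e})$, with i.i.d. standard exponential *marks* $a_e$. With the nonincreasing function $g(a)=\sum_j\Delta_j\mathbf 1_{\{a\le\theta^j\}}$ we have
$$L_e\ge b+g(a_e),\qquad\text{and}\qquad L_e\le b+h_j\ \text{ if }a_e\ge\theta^j. \tag{3.1}$$

Call $z,z'\ge1$ *admissible* if $z=z'\le N$ or $z,z'\le N^{1/4}$. Both bounds will be expressed through
$$V_N(z,z')=bD_N(z,z')+2R(z,N)+2R(z',N).$$

We record three deterministic facts. The summands in (2.1) tend to zero, so multiplying $z$ or $Z$ by a bounded factor changes $R(z,Z)$ by $o_z(1)$. For $z=z'$ the balanced split is the worst one in (2.3), and $\gamma(1+\theta)=\theta$. Therefore, for $\kappa\in[1/2,2]$,
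$$V_N(\kappa\gamma\lambda,\kappa\gamma\lambda)=bD(\kappa x_{t,n})+4R_{t,n}+o_\lambda(1). \tag{3.2}$$

Next, for $\lambda\ge1$ both $D(\kappa x_{t,n})$ and $2K_{t,n}$ equal $4(\iota(\log t)-\iota(\lambda))_++O(1)$. Grouping the monotone summands of $Q_{t,n}$ in pairs gives
$$bD(\kappa x_{t,n})+4R_{t,n}=2Q_{t,n}+4H_{t,n}+O(1). \tag{3.3}$$

Finally, let $n_l=2^lt$. For $t'\in[n_l,n_{l+1}]$,
$$x_{t,n_l}\le x_{t,t'}\le x_{t,n_{l+1}}\le(1+1/l)\,x_{t,n_l},\qquad R_{t,t'}=R_{t,n_l}+o_l(1). \tag{3.4}$$

### 3.2. The potential of a path

**Definition 3.1.** A path $(\pi_0,\dots,\pi_k)$ with marks $a_1,\dots,a_k$ is *$(z,z')$-controlled* if there are positive numbers $(X_j)_{j\le k}$ and $(X'_j)_{j\le k}$ such that

(a) $X_0,X_1\le z$ and $X_0',X_1'\le z'$;

(b) $X_j\le\theta X_{j-2}-(a_{j-1}+a_j)/2$ for $2\le j\le k$, and likewise for $X'$ along the reversed path;

(c) $X_j+X'_{k-1-j}\ge N$ for $0\le j<k$.

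**Proposition 3.2.** *Let $B\ge1$ and $z=\gamma\lambda+C(B+\log(2+\lambda))$. Outside an event of probability $Ce^{-B}$, if $u\ne v$ then every self-avoiding path from $u$ to $v$ in $\mathrm{PA}_n$ is $(z,z)$-controlled. The sequence $X$, and likewise $X'$, also has the following property.*

(d) *For every $\varepsilon>0$ there are deterministic $\varepsilon',M>0$ such that, if $2\le j<k$, $X_{j-2}\ge M$ and $X_j\ge(1-\varepsilon')\theta X_{j-2}$, then for some $l\in\{j-1,j\}$*
$$X_{j-2}\le\log w_{\pi_l}(n)\qquad\text{and}\qquad X_l\vee X_{l+1}\le(1+\varepsilon)\log w_{\pi_l}(n).$$

Property (d) is used only in Section 5.

*Proof.* Condition on $u\neq v$ with $u,v\ge te^{-B}$; the last restriction costs probability at most $2e^{-B}$. Let
$$p(x,y)=(x\wedge y)^{-\gamma}(x\vee y)^{\gamma-1},\qquad d_x=(\gamma\lambda_x-\log w_x(n))_+,$$
and let $\xi,C_0$ be the constants of Lemma A.1. For a self-avoiding path from $u$, write $\lambda_j=\lambda_{\pi_j}$ and $e_j=2\log(1+\lambda_j)+\log(16C_0)$. Define
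$$\Phi_0=\gamma\lambda_0+B,\qquad \Phi_j=\Phi_{j-1}+(2\gamma-1)(\lambda_j-\lambda_{j-1})_+-\frac{a_j}2-\xi d_{\pi_j}+e_j.$$
Define $\Phi'$ in the same way for paths from $v$.

*First moments.* Since $\log(y\,p(x,y))=\gamma(\lambda_x-\lambda_y)+(2\gamma-1)(\lambda_y-\lambda_x)_+$,
$$e^{\gamma\lambda_k-\Phi_k}=e^{-B}\prod_{j=1}^k\frac{e^{a_j/2+\xi d_{\pi_j}}}{16C_0\,\pi_j(1+\lambda_j)^2\,p(\pi_{j-1},\pi_j)}.$$
We have $\mathbb Ee^{a_j/2}=2$ and $\sum_{y\le n}y^{-1}(1+\lambda_y)^{-2}\le4$. By Lemma A.1, the expected sum of $e^{\gamma\lambda_k-\Phi_k}$ over all self-avoiding paths from $u$ is at most $C_0e^{-B}\sum_k2^{-k}=2C_0e^{-B}$.

Moreover $np(x,y)\le e^{\gamma\lambda_x+\gamma\lambda_y}$. For a path from $u$ to $v$ this gives
$$e^{N-\Phi_j-\Phi'_{k-1-j}}\le\frac{e^{\gamma\lambda_j-\Phi_j}\,e^{\gamma\lambda_{j+1}-\Phi'_{k-1-j}}}{p(\pi_j,\pi_{j+1})}.$$
By Lemma A.1 again, the expected sum of the left side over all such paths and all $j$ is at most $(2C_0e^{-B})^2$. Markov's inequality shows that, outside probability $Ce^{-B}$, all paths satisfy
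$$\Phi_j\ge\gamma\lambda_j,\qquad \Phi_j+\Phi'_{k-1-j}\ge N, \tag{3.5}$$
and the analogue of the first inequality holds for $\Phi'$. The rest of the proof is deterministic.

*One step.* Let $x=(\lambda_{j+1}-\lambda_j)_+$. By (3.5), $(1-\gamma)x\le\Phi_j-\gamma\lambda_j+e_{j+1}$. As $e_{j+1}$ is logarithmic in $\lambda_{j+1}$, this forces $e_{j+1}\le C\log(2+\Phi_j)$. Using $(2\gamma-1)/(1-\gamma)=\theta-1$, we obtain
$$\Phi_{j+1}\le\gamma\lambda_j+\theta(\Phi_j-\gamma\lambda_j)+C\log(2+\Phi_j). \tag{3.6}$$
In particular $\Phi_0,\Phi_1\le\gamma\lambda+C(B+\log(2+\lambda))$.

*Two steps.* Choose $l\in\{j-1,j\}$ with $\lambda_l=\lambda_{j-1}\vee\lambda_j$, and let $E=2e_l$. The positive parts of the two height increments add up to at most $\lambda_l$. Hence
$$\gamma\lambda_l\le\Phi_l\le\Phi_{j-2}+(2\gamma-1)\lambda_l+E.$$
It follows that $E\le C\log(2+\Phi_{j-2})$ and
$$\begin{aligned}(2\gamma-1)\lambda_l&\le(\theta-1)(\Phi_{j-2}+E),\\ \Phi_j&\le\Phi_{j-2}+(2\gamma-1)\lambda_l+E-\tfrac12(a_{j-1}+a_j)-\xi d_{\pi_l}.\end{aligned} \tag{3.7}$$
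Thus $\Phi_j\le\theta\Phi_{j-2}+C\log(2+\Phi_{j-2})-(a_{j-1}+a_j)/2$.

Put $X_j=\Phi_j+M_0\log(M_0+\Phi_j)$ for a constant $M_0\ge2$, and define $X'$ likewise. We have $M_0+\Phi_j\le C'(M_0+\Phi_{j-2})$ with $C'$ independent of $M_0$. So (b) holds once
$$(\theta-1)M_0\log(M_0+y)\ge C\log(2+y)+M_0\log C'\quad\text{for all }y\ge0,$$
which is true for large $M_0$. Properties (a) and (c) follow from (3.6) and (3.5).

For (d), write $\Phi=\Phi_{j-2}$. If $M$ is large, then $E\le\varepsilon'\Phi$ and $\Phi_j\ge(1-2\varepsilon')\theta\Phi$. Then (3.7) yields
$$\gamma\lambda_l=(1+O(\varepsilon'))\theta\Phi,\qquad d_{\pi_l}=O(\varepsilon')\Phi.$$
Hence $\log w_{\pi_l}(n)\ge(1-C\varepsilon')\theta\Phi$. Also $\Phi_l\le\theta(\Phi+E)$, so (3.6) gives $\Phi_l\vee\Phi_{l+1}\le(1+C\varepsilon')\theta\Phi$. Taking $\varepsilon'$ small proves (d). ∎

### 3.3. The weight of a controlled path

A *chain* consists of numbers $Y_0,\dots,Y_S>0$ and $\alpha_0,\dots,\alpha_{S-1}\ge0$ with $Y_{s+1}\le\theta Y_s-\alpha_s/2$.

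**Lemma 3.3 (Entropy bound).** *If a chain has $Y_0\le z$ and $Y_S\ge Z$, where $z,Z\ge1$, then $\sum_{s<S}g(\alpha_s)\ge R(z,Z)-o_z(1)$.*

*Proof.* Let $i=\iota(z)$ and $K=\iota(Z)$. We may assume $i<K$. With $y_s=\log_\theta Y_s$ we have
$$\alpha_s<2\theta Y_s,\qquad y_{s+1}\le y_s+1-c\,\alpha_s/Y_s.$$
For $j\ge i$ let $s_j$ be the first $s<S$ with $\alpha_s>\theta^j$, and let $s_j=S$ if there is none. Then $s_j$ is nondecreasing in $j$, and
$$\sum_{s<S}g(\alpha_s)\ge\sum_{j\ge i}\Delta_js_j.$$

For $i\le l<K$ put $\epsilon_l=\theta^l/Y_{s_l}$, and let $E_j=\sum_{i\le l\le j\wedge(K-1)}\epsilon_l$. Fix $s$. The sum of those $\epsilon_l$ with $s_l=s$ is geometric. It is at most $C\alpha_s/Y_s$ if $s<S$, and it is at most $C$ for every $s\le S$. Therefore $\sum_{s<s_j}\alpha_s/Y_s\ge cE_j-C$. Summing the recursion for $y_s$ gives
$$s_j\ge y_{s_j}-i+cE_j-C.$$
Here $y_{s_j}=j+\log_\theta(1/\epsilon_j)$ for $j<K$. For $j\ge K$ we have $y_{s_j}\ge K-C$, because either $s_j=S$ or $2\theta Y_{s_j}>\theta^j$.

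Multiply by $\Delta_j$ and sum, using
$$\sum_{j\ge i}\Delta_j(j\wedge K-i)=\sum_{l=i+1}^Kh_l,\qquad\sum_{j\ge i}\Delta_jE_j=\sum_{l=i}^{K-1}\epsilon_lh_l. \tag{3.8}$$
This gives
$$\sum_{s<S}g(\alpha_s)\ge\sum_{j=i}^{K-1}\Big(h_j+\Delta_j\log_\theta\frac1{\epsilon_j}+c\,\epsilon_jh_j\Big)-Ch_i.$$
For $\Delta_j>0$, apply $\log x\le x$ with $x=c(\log\theta)\epsilon_jh_j/\Delta_j$ to get
$$\Delta_j\log_\theta\frac1{\epsilon_j}+c\,\epsilon_jh_j\ge\Delta_j\log_\theta\frac1{\Delta_j}-\Delta_j\log_\theta^+\frac1{h_j}-C\Delta_j.$$
Finally, $\sum_{j\ge i}\Delta_j\log^+(1/h_j)\le\int_0^{h_i}\log^+(1/x)\,dx=o_z(1)$, and only finitely many $\Delta_j$ exceed $1$. ∎

**Lemma 3.4.** *If $z,z'$ are admissible, a $(z,z')$-controlled path with $k\ge2$ edges has $k\ge D_N(z,z')$ and weight at least $V_N(z,z')-o_{z\wedge z'}(1)$.*

*Proof.* Let $\ell=\lfloor k/2\rfloor-1$ and $\ell_1+\ell_2=\ell$. We can write $k-1=j+j'$ with $j\le2\ell_1+1$ and $j'\le2\ell_2+1$. By (a)–(c),
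$$N\le X_j+X'_{j'}\le\theta^{\ell_1}z+\theta^{\ell_2}z'.$$
Hence $k\ge D_N(z,z')$.

By (3.1) it remains to show that $\sum_jg(a_j)\ge2R(z,N)+2R(z',N)-o_{z\wedge z'}(1)$. If $z\vee z'\ge N/2$, admissibility makes both $R$-terms $o_{z\wedge z'}(1)$.

Otherwise let $j^*$ be the first index with $X_{j^*}\ge N/2$. By (a) and (c), $1\le j^*<k$ and $X'_{k-j^*}>N/2$. The values $X_j$ with $j\le j^*$ and $j\equiv j^*\pmod2$ form a chain, with $\alpha_s$ the larger of the two marks in step $s$. By Lemma 3.3, the first $j^*$ edges contribute at least $2R(z,N/2)-o_z(1)$. In the same way, the other $k-j^*$ edges contribute at least $2R(z',N/2)-o_{z'}(1)$. ∎

### 3.4. All times at once

*Proof of the lower bound in Theorem 2.6.* By Lemma A.1, the probability that $u$ and $v$ are equal or adjacent is $O(1/t)$. Exclude this event, and apply Proposition 3.2 at each time $n=n_l$ with $l\ge l_0$ and $B=\sqrt\lambda$. The total failure probability is at most $\sum_{l\ge l_0}Ce^{-c\sqrt l}$, which is small for large $l_0$. By Lemma 3.4 and (3.2), for all $l\ge l_0$,
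$$d_L^{(n_l)}(u,v)\ge bD\big((1+C/\sqrt l)\,x_{t,n_l}\big)+4R_{t,n_l}-o_l(1).$$
For $t'\in[n_l,n_{l+1}]$ use $d_L^{(t')}\ge d_L^{(n_{l+1})}$ and (3.4). ∎

## 4. Proof of the upper bound

We join two sets of large strength by climbing from both to stronger and stronger vertices, two edges at a time. Steps 1 and 2 supply the edges and prescribe their marks. Step 3 builds the path, and Step 4 chooses the starting sets.

Throughout, $n/2\le n_0\le(1-\zeta)n$ for some $\zeta\in(0,1/2]$, and $w(U)=\sum_{x\in U}w_x(n_0)$. The $\sigma$-field $\mathcal F_k$ is generated by $u$, $v$ and the weighted graph $\mathrm{PA}_k$.

### Step 1. Layers and connectors

Let $\Lambda(z)=\{x\in[n_0]:w_x(n_0)\ge e^z\}$.

**Lemma 4.1.** *For $z_0\ge1$, outside an event of probability $Ce^{-c\sqrt{z_0}}$,*
$$w(\Lambda(z))\ge n\exp(-z/\theta-C\sqrt z)\qquad\text{for all }z\in[z_0,\gamma N-3\sqrt N].$$

*Proof.* Lemma A.1 with $k=0$ gives
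$$\mathbb P\big(w_x(n_0)<e^{-y}(n_0/x)^\gamma\big)\le C_0e^{-\xi y}\qquad(y\ge0). \tag{4.1}$$
For an integer $z\le\gamma N-3\sqrt N+1$, let $k=\lfloor n_0e^{-(z+\sqrt z)/\gamma}\rfloor\ge1$. Each $x\le k$ misses $\Lambda(z)$ with probability at most $C_0e^{-\xi\sqrt z}$. By Markov's inequality, $w(\Lambda(z))\ge ke^z/2$ outside probability $2C_0e^{-\xi\sqrt z}$. Since $1/\gamma-1=1/\theta$, this is the required bound. Sum over the integers $z\ge z_0$, and round other values of $z$ up. ∎

An *$a$-connector* of $U$ and $U'$ is a vertex with an edge to $U$ and an edge to $U'$, both with marks at least $a$.

**Lemma 4.2.** *Let $I=(k,k']\subset(n_0,n]$. Let $U,U'\subset[n_0]$ be disjoint and $\mathcal F_k$-measurable, with $w(U)\ge\omega$ and $w(U')\ge\omega'$, where $\omega,\omega'\le n$. Given $\mathcal F_k$, the probability that $I$ contains no $a$-connector is at most $\exp(-c|I|e^{-2a}\omega\omega'/n^2)$.*

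*Proof.* Strengths never decrease. Given the past, each $y\in I$ is therefore an $a$-connector with probability at least $ce^{-2a}\omega\omega'/n^2$. In FPA use the first two edges of $y$. In VPA use the independence of its edges. ∎

### Step 2. Choosing the marks

For $k\ge0$ let $j_k=1+\max\{j\ge0:\theta^j\le\Delta_j\theta^k\}$, where $\max\varnothing=-1$, and let $\bar a_k=\theta^{j_k}$.

**Lemma 4.3.** *We have $\sum_k\bar a_k\theta^{-k}<\infty$, and $\sum_{k=i}^{K-1}h_{j_k}\le R(\theta^i,\theta^K)+o_i(1)$ for all $K\ge i$.*

*Proof.* The first sum is at most
$$C+\sum_j\sum_{k:\,\theta^{j-k}\le\Delta_j}\theta^{j+1-k}\le C+C\sum_j\Delta_j<\infty.$$
Put $r_j=\log_\theta(1/\Delta_j)$. Then $h_{j_k}=\sum_{j\ge j_k}\Delta_j\le\sum_j\Delta_j\mathbf 1_{\{k<j+r_j\}}$. Summing over $k$,
$$\sum_{k=i}^{K-1}h_{j_k}\le\sum_{j\ge i}\Delta_j(j\wedge K-i)+\sum_{j=i}^{K-1}\Delta_j\big((r_j)_++1\big)+\sum_{l=1}^{i}\Delta_{i-l}(r_{i-l}+1-l)_+.$$
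By (3.8), the first two sums total at most $R(\theta^i,\theta^K)+h_i$. The $l$-th term of the last sum is at most $\theta^{1-l}/\log\theta$, and it tends to zero as $i\to\infty$. Dominated convergence finishes the proof. ∎

### Step 3. Joining two strong sets

**Proposition 4.4.** *Fix $\varepsilon,\zeta\in(0,1/2]$. There is $z_*$ such that the following holds for $z_0\ge z_*$. Let $U,U'\subset[n_0]$ and $z,z'$ be $\mathcal F_{n_0}$-measurable. Outside an event of probability $Ce^{-c\sqrt{z_0}}$, if $z,z'\ge z_0$ are admissible, $w(U)\ge e^z$ and $w(U')\ge e^{z'}$, then*
$$d_L^{(n)}(U,U')\le V_N\big((1-\varepsilon)z,(1-\varepsilon)z'\big)+\varepsilon.$$

*Proof.* Admissibility gives $N\ge z_*$, so $N$ is large. Condition on $\mathcal F_{n_0}$, and assume the conclusion of Lemma 4.1 with $z_0/2$ in place of $z_0$.

*The number of steps.* Write $D_N((1-\varepsilon)z,(1-\varepsilon)z')=2\ell+2$. Let $\ell_1+\ell_2=\ell$ be a split that minimises $W=\theta^{\ell_1}z+\theta^{\ell_2}z'$. By the minimality of $\ell$,
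$$N/(1-\varepsilon)\le W\le CN.$$

The two summands of $W$ differ by at most a factor $\theta$. For $z=z'$ this is clear. For $z,z'\le N^{1/4}$ we have $\theta^{\ell/2}\ge cN^{3/4}$, so $\ell_1,\ell_2\ge1$, and the claim follows by comparing with the two neighbouring splits. Since $1/(1+\theta)=1-\gamma$, we may assume by symmetry that $\theta^{\ell_1}z=qW$ with $q\in[1-\gamma,1/2]$.

Choose consecutive intervals $I_s\subset(n_0,n]$ of size $\lfloor\zeta n2^{-s-1}\rfloor$, for $0\le s\le\ell_1\vee\ell_2$. As $\ell=O(\log N)$, we have $|I_s|\ge\zeta n2^{-s-2}$.

*The ascent from $U$.* Let $\eta>0$ be small in terms of $\varepsilon$ and $\gamma$. Put $i=\iota(z)$, $Z_s=\theta^sz$ and
$$\eta_s=\sum_{s'<s}\frac{2\bar a_{i+s'}+Z_{s'}^{2/3}}{Z_{s'}},\qquad\hat z_s=\min\{(1-\eta_s)Z_s,\ (\gamma-\eta)N\}.$$
By Lemma 4.3, $\eta_s\le\eta$ for all $s$ if $z_*$ is large. Starting from $U_0=U$, we construct sets $U_1,\dots,U_{\ell_1}$ with $w(U_s)\ge e^{\hat z_s}$. Each is either $U$ or a single vertex.

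If $\hat z_{s+1}\le\hat z_s$, keep $U_{s+1}=U_s$. Otherwise $\hat z_s=(1-\eta_s)Z_s$, and therefore
$$\hat z_s-\hat z_{s+1}/\theta\ge2\bar a_{i+s}+Z_s^{2/3}.$$
If $U_s$ meets $\Lambda(\hat z_{s+1})$, let $U_{s+1}$ consist of a common vertex. If not, look in $I_s$ for an $\bar a_{i+s}$-connector of these two sets, and let $U_{s+1}$ consist of the endpoint of its edge into $\Lambda(\hat z_{s+1})$. The set $U_s$ is determined before $I_s$ arrives. By Lemmas 4.1 and 4.2, the search fails with probability at most
$$\exp\Big(-c\,\zeta2^{-s}\exp\big(Z_s^{2/3}-C\sqrt{Z_s}\big)\Big)\le e^{-\sqrt{Z_s}}.$$
These probabilities sum to at most $Ce^{-\sqrt{z_0}}$. By (3.1), Lemma 4.3 and $Z_{\ell_1}\le CN$, the ascent has weight at most $2b\ell_1+2R(z,N)+o_z(1)$.

Run the same construction from $U'$ for $\ell_2$ steps, obtaining $U'_s$ and $\hat z'_s$. We only use a union bound, so the two ascents need not be independent or disjoint.

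*The bridge.* Since $1-\gamma\le q\le1/2<\gamma$, for small $\eta$ we have
$$\hat z_{\ell_1}\ge(q+2\eta)N,\qquad\hat z'_{\ell_2}\ge(1-q-\eta)N.$$
If $U_{\ell_1}$ and $U'_{\ell_2}$ intersect, we are done. Otherwise, by Lemma 4.2, they have a $\sqrt N$-connector in $I_{\ell_1\vee\ell_2}$, except with probability
$$\exp\big(-c\,\zeta N^{-C}e^{\eta N-2\sqrt N}\big)\le e^{-\sqrt N}.$$
Its two edges weigh at most $2b+o_N(1)$ in total. Adding the three pieces proves the claim. ∎

### Step 4. The starting sets

*Proof of the upper bound in Theorem 2.6.* Take $n=n_l$, $n_0=n/2$ and $z=z'=\gamma\lambda-2\sqrt\lambda$. By (4.1), the sets $U=\{u\}$ and $U'=\{v\}$ have strength at least $e^z$ outside probability $Ce^{-c\sqrt l}$. Apply Proposition 4.4 with $\varepsilon/4$, and use (3.2). For large $l$, outside probability $Ce^{-c\sqrt l}$,
$$d_L^{(n_l)}(u,v)\le bD\big((1-\varepsilon/2)x_{t,n_l}\big)+4R_{t,n_l}+\varepsilon/2.$$
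Sum the error probabilities over $l\ge l_0$. For $t'\in[n_l,n_{l+1}]$ use $d_L^{(t')}\le d_L^{(n_l)}$ and (3.4). ∎

For $t'=t$ we need one more fact. Let $\mathscr C_k(x)$ be the component of $x$ in $\mathrm{PA}_k$, taken to be empty if $x>k$.

**Lemma 4.5.** *Let $n_0=\lfloor(1-\zeta)t\rfloor$. For every $M\ge1$, $\limsup_t\mathbb P(\mathcal C_t,\ |\mathscr C_{n_0}(u)|<M)\le\zeta$.*

*Proof.* FPA is connected, so consider VPA. By [4, Theorem 1.9], the proportion of vertices in components of any given size converges in probability to a constant. That theorem uses the denominator $y-1$ in Definition 2.2. Deleting vertex $1$ from that model and shifting the labels gives ours. Vertex $1$ has degree $o(t)$ in probability, so the limits are unchanged.

Hence $\mathbb P(|\mathscr C_t(u)|\ge M)$ converges to some $q_M$, and the subevent $\{|\mathscr C_{n_0}(u)|\ge M\}$ has probability tending to $(1-\zeta)q_M$. Finally, $\mathbb P(\mathcal C_t,\ |\mathscr C_t(u)|<M)\le M/t$. ∎

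*Proof of Theorem 2.3.* For each fixed $t$ the variable is finite, so we may take $t$ large. For $t'\ge At$ the claim follows from Theorem 2.6 and (3.3). On $[t,\lceil At\rceil]$ the centring varies by a bounded amount and the distance is monotone. It therefore remains to bound $d_L^{(t)}(u,v)$ from above on $\mathcal C_t$.

Take $n=t$ and a small $\zeta$. Then take a large constant $z$, and let $M=\lceil e^z/r\rceil$. By Lemma 4.5, on $\mathcal C_t$ and outside probability $2\zeta+o(1)$, the graph $\mathrm{PA}_{n_0}$ contains trees $U\ni u$ and $U'\ni v$ with $M$ vertices each. Choose them without looking at the edge weights, so that their total weights are tight. Both trees have strength at least $e^z$. Proposition 4.4 gives, outside probability $Ce^{-c\sqrt z}$,
$$d_L^{(t)}(U,U')\le V_N(z/2,z/2)+1\le2Q_{t,t}+4H_{t,t}+C(z).\qquad∎$$

## 5. Proof of the limit law

Let *model (d)* be the variant of FPA in which, from time $2$ on, vertex $1$ has strength equal to its degree plus $\delta$. We use the main theorem of [6], which extends [2]: for all $\delta>-m$, model (d) with the ages $x/n$ as vertex marks converges locally in probability to the Pólya point tree. By Lemma A.2 the same holds for FPA.

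Let $n=\lfloor At\rfloor$ and $K=\iota(\log t)$, and let $Z_t$ be the variable in Theorem 2.7. It is tight by Theorem 2.3.

Let $Y_\varphi(z_0,k)$ be the minimum of $G_\varphi(y,y')$ over $y,y'$ within graph distance $k$ of the roots and with $z_y,z_{y'}\ge z_0$. Letting first $k\to\infty$ and then $z_0\to\infty$ gives $Y_\varphi$; the first limit is decreasing and the second is increasing. Let $Y^{(n)}_\varphi(z_0,k)$ be the same quantity for the balls around $u$ and $v$ in $\mathrm{PA}_n$. By local convergence in probability, these balls are asymptotically disjoint and independent, with tight degrees, and $Y^{(n)}_\varphi(z_0,k)$ converges in law to $Y_\varphi(z_0,k)$.

Degree and strength differ by a bounded amount. Also, for bounded $z,z'\ge z_0$ and large $t$, the definition of $D^\varphi$ places
$$V_N\big((1\pm\varepsilon)z,(1\pm\varepsilon)z'\big)-4bK-4R_{t,t}+2R(1,z)+2R(1,z') \tag{5.1}$$
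between $bD^{\varphi-C\varepsilon}(z,z')-o_{z_0}(1)$ and $bD^{\varphi+C\varepsilon}(z,z')+o_{z_0}(1)$.

**Upper bound.** Fix a small $\varepsilon$ and let $n_0=\lfloor(1-\varepsilon)n\rfloor$. With probability $1-O(\varepsilon)$ we have $u,v\le n_0/A$. Conditionally on this, $Y^{(n_0)}_\psi(z_0,k)$ converges in law to $Y_\psi(z_0,k)$ for every $\psi$. Apply Proposition 4.4 to the $\mathcal F_{n_0}$-measurable pair $y,y'$ that attains $Y^{(n_0)}_{\varphi+C\varepsilon}(z_0,k)$, and use (5.1). For large $z_0$ and every $k$,
$$\limsup_t\mathbb P\big(Z_t>Y^{(n_0)}_{\varphi+C\varepsilon}(z_0,k)+\varepsilon\big)\le C\varepsilon. \tag{5.2}$$

**Lower bound.** By Proposition 3.2 and Theorem 2.3 there are constants $z_1,M_1$ such that, with probability at least $1-\varepsilon$, an optimal path is $(z_1,z_1)$-controlled, satisfies (d), and has weight at most $4bK+4R(1,N)+M_1$. We show that it passes through a vertex near $u$ whose degree matches its potential.

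Split the path into two chains as in Lemma 3.4, and charge $b+g(\alpha_s)$ for step $s$. The weight of the path is at least twice the total charge. By Lemma 3.3, a stretch of a chain from a value at most $z$ to a value at least $Z$ is charged at least $b\log_\theta(Z/z)+R(z,Z)-C$.

Fix a large $z_0\ge z_1$ and then a large $J$. In the chain from $u$, let $\sigma$ be the first index with $Y_\sigma\ge\theta^J$, so that $Y_\sigma\le\theta^{J+1}$. Apply the preceding bound to the stretch after $\sigma$ and to the whole chain from $v$. This leaves
$$\sum_{s<\sigma}\big(b+g(\alpha_s)\big)\le bJ+R(1,\theta^J)+M_2=(1+o_J(1))\sum_{j<J}(b+h_j), \tag{5.3}$$
where $M_2$ does not depend on $J$ or $t$. The equality uses (2.2) and $\sum_j(b+h_j)=\infty$.

Put $y_s=\log_\theta Y_s$ and $f(y)=b+g(2\theta^{y+1})$. The function $f$ is positive and nonincreasing, and $\int_0^Jf=\sum_{j<J}(b+h_j)+O(1)$. Since $\alpha_s<2\theta Y_s$, step $s$ is charged at least $f(y_s)$. In particular, (5.3) bounds $\sigma$ by a constant independent of $t$.

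Let $\varepsilon'$ be as in (d). Suppose that $Y_{s+1}<(1-\varepsilon')\theta Y_s$ for all $s<\sigma$ with $Y_s\ge2z_0$. These steps have $y_{s+1}-y_s\le1-\varepsilon''$ for some $\varepsilon''>0$, and they cover the interval $[\log_\theta(2z_0)+1,J]$. The left side of (5.3) is then at least
$$\frac1{1-\varepsilon''}\int_{\log_\theta(2z_0)+1}^Jf(y)\,dy,$$
which is impossible for large $J$.

Thus (d) applies to some step. It gives a vertex $y=\pi_l$, with $l$ bounded by a constant $k$, such that $z_y\ge z_0$ and $X_l\vee X_{l+1}\le(1+2\varepsilon)z_y$. In the same way we find $y'$ near $v$. The part of the path between $y$ and $y'$ is $((1+2\varepsilon)z_y,(1+2\varepsilon)z_{y'})$-controlled, and its length tends to infinity. Lemma 3.4 and (5.1) give, for large $z_0$ and this $k$,
$$\limsup_t\mathbb P\big(Z_t<Y^{(n)}_{\varphi-C\varepsilon}(z_0,k)-\varepsilon\big)\le C\varepsilon. \tag{5.4}$$

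**Conclusion.** In (5.2) and (5.4) let $t\to\infty$. Then let $k\to\infty$, $z_0\to\infty$ and $\varepsilon\to0$, in this order. Every subsequential limit of $Z_t$ is stochastically between $Y_{\varphi-}$ and $Y_{\varphi+}$, the one-sided limits of the nondecreasing map $\varphi\mapsto Y_\varphi$. These agree almost surely at every continuity point of the monotone function $\varphi\mapsto\mathbb E\arctan Y_\varphi$, hence for all but countably many $\varphi$. Finiteness follows from tightness. If $b=0$, then $G_\varphi$ does not depend on $\varphi$ and is a sum of one term for each tree. This proves Theorem 2.7. ∎

## 6. Finite-variance degrees

*Proof of Theorem 2.8.* By [8, Theorem 1.1], in model (d) with $m\ge2$ and $\delta>0$ we have $d_G^{(t)}(u,v)/\log_\nu t\to1$ in probability. Lemma A.2 transfers this to FPA, and monotonicity gives the upper bound for all $t'\ge t$.

For the lower bound we count paths as in [8], but in the infinite graph $\bigcup_n\mathrm{PA}_n$. Now $\gamma=m/(2m+\delta)<1/2$. Comparison with integrals gives, both for the sum over $y<x$ and for the sum over $y>x$,
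$$\frac\gamma m\sum_yp(x,y)\,y^{-1/2}\le\frac{\gamma}{m(1/2-\gamma)}\,x^{-1/2}=\frac2\delta\,x^{-1/2}. \tag{6.1}$$

Apply (A.1) to a self-avoiding path of length $k$, and sum over the edge labels. The factors $e^{C/x}$ multiply to at most $Ck^C$, because each vertex occurs at most twice. An interior vertex contributes $m(m-1)$, $mr$ or $r(r+1)$, according to whether it has zero, one or two younger neighbours on the path. Summed over the directions of the $k$ steps, these factors total at most $C\mu^k$, where $\mu=\nu\delta/2$ is the top eigenvalue of
$$\begin{pmatrix}mr&r(r+1)\\ m(m-1)&mr\end{pmatrix}.$$

Bound the indicator that the path ends at some $y\le t$ by $(t/y)^{1/2}$, and iterate (6.1). The expected number of paths of length $k$ from $x$ to $[t]$ is at most $Ck^C\nu^k(t/x)^{1/2}$. Averaging over $u$ and $v$,
$$\mathbb P\Big(\inf_{t'\ge t}d_G^{(t')}(u,v)\le k\Big)\le Ck^C\nu^k/t.$$
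This tends to zero for $k=\lfloor(1-\varepsilon)\log_\nu t\rfloor$. ∎

## Appendix A. Preliminaries

The first lemma extends the path bound of [3] by negative moments of the strengths. The proof uses Gamma-function martingales in the manner of Móri [11]. In FPA both lemmas hold for all $\delta>-m$.

**Lemma A.1.** *Let $\xi=(r\wedge1)/2$, and let $p$ and $d_x$ be as in Section 3.2. There is $C_0\ge1$ such that the following holds for all $k\ge0$ and all distinct $\pi_0,\dots,\pi_k\in[n]$. If $\mathcal N$ is the number of paths in $\mathrm{PA}_n$ with this vertex sequence, then*
$$\mathbb E\Big[\mathcal N\prod_{j=0}^ke^{\xi d_{\pi_j}}\Big]\le C_0^{k+1}\prod_{j=1}^kp(\pi_{j-1},\pi_j).$$

*Proof.* We have $e^{\xi d_x}\le1+(n/x)^{\xi\gamma}w_x(n)^{-\xi}$. It therefore suffices to show, for each set $\mathcal A$ of path vertices, that
$$\mathbb E\Big[\mathcal N\prod_{x\in\mathcal A}w_x(n)^{-\xi}\Big]\le C^{k+1}\prod_jp(\pi_{j-1},\pi_j)\prod_{x\in\mathcal A}(x/n)^{\xi\gamma}.$$

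Consider FPA. For each path edge, fix which of the $m$ edges of its younger endpoint it is; there are at most $m^k$ such labellings. Insert the edges of the graph one at a time, and call the insertion of a path edge a *prescribed* step.

For a path vertex $x$, let $k_x$ be the number of prescribed steps with target $x$ that are still to come, minus $\xi\mathbf 1_{\{x\in\mathcal A\}}$. With $w_x=r$ before the birth of $x$, put
$$\Psi=\mathbf 1\{\text{all prescribed steps so far hit their targets}\}\prod_x\frac{\Gamma(w_x+k_x)}{\Gamma(w_x)}.$$
Consider a step made by vertex $y$, and let $S$ be the total strength of $[y-1]$, which is deterministic. By $\Gamma(w+1)=w\Gamma(w)$, a prescribed step multiplies $\mathbb E\Psi$ by $1/S$. Any other step multiplies it by
$$1+\sum_{x<y}k_x/S\le\exp\Big(\sum_{x<y}k_x/S\Big).$$

We have $\frac m\gamma(y-1-\gamma)\le S\le\frac m\gamma(y-1)$. So the sum of $1/S$ over the steps of the vertices $x+1,\dots,y$ is $\gamma\log(y/x)+O(1/x)$. A path edge with endpoints $x<y$ therefore contributes at most $(\gamma/m)e^{C/x}p(x,y)$. A vertex $x\in\mathcal A$ contributes at most $C(x/n)^{\xi\gamma}$, up to a correction for the prescribed steps, in which its exponential factor is absent. This correction is at most $e^{\xi y/S}\le C$ per prescribed step, for all vertices of $\mathcal A$ together.

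Initially $\Psi\le C^{k+1}$, and at time $n$ we use $\Gamma(w-\xi)/\Gamma(w)\ge cw^{-\xi}$. This proves the claim for FPA. For $\mathcal A=\varnothing$ we have shown more precisely that a labelled path is present with probability at most
$$\prod_x\frac{\Gamma(r+k_x)}{\Gamma(r)}\prod_{\text{path edges }x<y}\frac\gamma m\,e^{C/x}p(x,y), \tag{A.1}$$
where $k_x$ is now the number of younger neighbours of $x$ on the path.

In VPA the strengths of different vertices evolve independently. At time $y>x$, the expectation of the factor belonging to $x$ is multiplied by $\gamma/y$ if $\{x,y\}$ is a path edge, and by $1+\gamma k_x/y$ otherwise. The same estimates follow. ∎

**Lemma A.2.** *If events determined by $\mathrm{PA}_n,u,v$ have probability tending to zero in model (d), then the same holds in FPA.*

*Proof.* The two models agree at time $2$. Afterwards they differ only in that the strength of vertex $1$ is larger by $m$ in FPA. The likelihood ratio of FPA with respect to model (d) is
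$$\prod_{\text{steps hitting }1}\frac{w_1}{w_1-m}\ \prod_{\text{all steps}}\Big(1-\frac mS\Big)\le C\,w_1(n)^m\,n^{-\gamma m},$$
since the first product telescopes. In FPA, $\mathbb Ew_1(n)=r\prod(1+1/S)\le Cn^\gamma$. The likelihood ratio is therefore tight under FPA, which proves the lemma. ∎
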